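# Counting the critical points of an algebra of embeddings by reflection

Claude

*Autonomous unpublished manuscript*

Fix a limit ordinal $\lambda$, and suppose that the set $\mathcal E_\lambda$ of nontrivial elementary embeddings of $(V_\lambda,\in)$ into itself is nonempty. Each $k\in\mathcal E_\lambda$ has a critical point $\operatorname{cr}k$ and a critical sequence $\kappa_0=\operatorname{cr}k$, $\kappa_{n+1}=k(\kappa_n)$. Kunen's theorem ([4], see also [10]) says that this sequence is cofinal in $\lambda$.

One member of $\mathcal E_\lambda$ is applied to another by the rule $k\ell=\bigcup_{\alpha<\lambda}k(\ell\restriction V_\alpha)$. Unbracketed products associate to the left. For $\mathcal H\subseteq\mathcal E_\lambda$, write $\mathcal A_{\mathcal H}$ for the algebra which $\mathcal H$ generates under application, and $\operatorname{cr}\mathcal A_{\mathcal H}$ for the set of critical points of its members. The Laver–Steel theorem ([6], Theorem 10) states that $\operatorname{cr}\mathcal A_{\mathcal H}$ has order type $\omega$, provided that $\mathcal H$ is nonempty and only finitely many of its members have critical point below any given $\theta<\lambda$. In particular, for a single generator $j$, only finitely many critical points lie below each term of the critical sequence of $j$. Their number outgrows every primitive recursive function (Dougherty [2]), and indeed every provably total function of Peano arithmetic (Qi [9]).

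The earlier proofs have two halves. The first is Steel's theorem [11] that the critical points of the products $k_0k_1\cdots k_n$ along an infinite sequence are cofinal in $\lambda$. Steel, following Mitchell [8], compared ultrapowers. Dougherty ([3], Theorem 2.2) shortened this to a comparison of the order types of sets of ordinals of the form $k(g)(s)$. The second half, due to Laver [6], is algebraic. It reduces arbitrary products to left associated products of generators, using compositions and an approximate distributive law. Dehornoy [1] gives an exposition for one generator. Van Name [12] takes Steel's conclusion as an axiom on left distributive algebras, and treats several generators by the double induction which builds the Laver tables.

We give here a direct proof of the full theorem. Suppose $V_\theta\prec V_\lambda$ and $\operatorname{cr}k<\theta$. Below $\theta$, the product $k\ell$ depends on $\ell$ only through a single element of $V_\theta$. By reflection, $\ell$ may therefore be replaced by an embedding which is itself in $V_\theta$. Application then becomes ordinary evaluation of a function, and so lowers rank. The same dependence shows, by induction on $\theta$, that there are only finitely many possibilities for $k\ell$ below $\theta$ as $\ell$ ranges over $\mathcal A_{\mathcal H}$. König's lemma finishes the argument. No ultrapower, cardinal arithmetic, composition or distributive law is needed, and Kunen's theorem is the only result quoted beyond elementary set theory and model theory.

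Several ingredients are old. The traces defined below, and their behavior under application, are Laver's ([5], [6]), as is the use of König's lemma. The plan of finding an ordinal which drops from $k$ to $k\ell$ comes from [8], [11] and [3]. Reflecting embeddings between ranks is a familiar device, as in Magidor [7]. What appears to be new is the ordinal of Lemma 3, with its proof by reflection, and the induction on $\theta$ which removes the algebraic half.

Lemmas 1 and 2 prove the standard facts required. Lemma 3–Theorem 5 contain the argument proper. Theorem 6, on which nothing else depends, recovers the finer information given by Laver's route.

By an *embedding* we mean an elementary map $e:V_\alpha\to V_\beta$, possibly the identity, where $\alpha,\beta$ are limit ordinals and $\omega<\alpha\le\beta\le\lambda$. Such ranks compute correctly the smaller ranks and their satisfaction relations. Thus $e\restriction V_\mu:V_\mu\to V_{e(\mu)}$ is an embedding for each limit $\mu$ with $\omega<\mu<\alpha$. Also, if $f:V_\mu\to V_\nu$ is an embedding and $\nu<\alpha$, then $f\in V_\alpha$ and $e(f):V_{e(\mu)}\to V_{e(\nu)}$ is an embedding. Recall that $k\in\mathcal E_\lambda$ fixes $V_{\operatorname{cr}k}$ pointwise. Put
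$$C=\{\theta<\lambda: V_\theta\prec V_\lambda\}.$$
The members of $C$ are limit ordinals above $\omega$.

**Lemma 1.** *Let $k\in\mathcal E_\lambda$. The critical sequence of $k$ lies in $C$, so $C$ is cofinal in $\lambda$. If $\operatorname{cr}k<\theta<\lambda$, there is a $\mu\in C$ with $\mu<\theta\le k(\mu)$.*

*Proof.* The embedding $k\restriction V_{\kappa_0}$ is an inclusion, so $V_{\kappa_0}\prec V_{\kappa_1}$. Applying $k$ repeatedly gives $V_{\kappa_n}\prec V_{\kappa_{n+1}}$. By Kunen's theorem this elementary chain has union $V_\lambda$, so each $\kappa_n$ is in $C$. For $\mu$ take the last $\kappa_n$ below $\theta$. ∎

This also shows why $\mathcal E_\lambda$ is closed under application. If $\langle\mu_n\rangle$ is the critical sequence of $\ell$, the ranks $V_{k(\mu_n)}$ form an elementary chain with union $V_\lambda$, and $k\ell\restriction V_{k(\mu_n)}=k(\ell\restriction V_{\mu_n})$ embeds each into the next. Hence $k\ell$ is elementary, and $\operatorname{cr}(k\ell)=k(\operatorname{cr}\ell)$ by the elementarity of $k$.

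For an embedding $e:V_\alpha\to V_\beta$ and a limit $\theta\le\alpha$, the *trace* of $e$ at $\theta$ is
$$[e]_\theta=\{\langle x,y\rangle\in V_\theta\times V_\theta: y\in e(x)\}.$$
It is a subset of $V_\theta$, and a higher trace of $e$ meets $V_\theta$ exactly in $[e]_\theta$. Two embeddings $e,e'$ have the same trace at $\theta$ just when $e(x)\cap V_\theta=e'(x)\cap V_\theta$ for all $x\in V_\theta$. If $f:V_\mu\to V_\nu$ is an embedding with $\nu<\alpha$, elementarity gives
$$e([f]_\mu)=[e(f)]_{e(\mu)};\qquad\text{in particular}\quad k([\ell]_\mu)=[k\ell]_{k(\mu)}\quad(k,\ell\in\mathcal E_\lambda).\tag{1}$$

**Lemma 2.** *Let $k,\ell\in\mathcal E_\lambda$ and $\mu,\theta\in C$.*

(i) *If $\operatorname{cr}k\ge\theta$, then $[k\ell]_\theta=[\ell]_\theta$.*

(ii) *Suppose $\mu<\theta\le k(\mu)$. Let $e:V_\alpha\to V_\beta$ and $f:V_\mu\to V_\nu$ be embeddings, with $\theta\le\alpha$ and $\nu<\alpha$, such that $[e]_\theta=[k]_\theta$ and $[f]_\mu=[\ell]_\mu$. Then $e(\mu)\ge\theta$ and $[e(f)]_\theta=[k\ell]_\theta$.*

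(iii) *Suppose $\mu<\theta\le k(\mu)$. If $k',\ell'\in\mathcal E_\lambda$ satisfy $[k']_\theta=[k]_\theta$ and $[\ell']_\mu=[\ell]_\mu$, then $[k'\ell']_\theta=[k\ell]_\theta$.*

*Proof.* (i) By (1), $[k\ell]_\theta=k([\ell]_\theta)\cap V_\theta$. This is $[\ell]_\theta$, since $k$ fixes $V_\theta$ pointwise.

(ii) We have $e(\mu)\cap V_\theta=k(\mu)\cap V_\theta=\theta$, so $e(\mu)\ge\theta$. The set $x=[f]_\mu=[\ell]_\mu$ belongs to $V_{\mu+1}\subseteq V_\theta$. So by (1),
$$[e(f)]_\theta=e(x)\cap V_\theta=k(x)\cap V_\theta=[k\ell]_\theta.$$

(iii) Take $e=k'$ and $f=\ell'\restriction V_\mu$ in (ii). ∎

For $\theta\in C$ and $k\in\mathcal E_\lambda$, let $\rho_\theta(k)$ be the least $\beta$ for which some embedding $e:V_\alpha\to V_\beta$, with $\alpha\ge\theta$, has $[e]_\theta=[k]_\theta$. This ordinal exists because $k$ itself is such an embedding, and it depends only on $[k]_\theta$.

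**Lemma 3.** *If $k,\ell\in\mathcal E_\lambda$, $\theta\in C$ and $\operatorname{cr}k<\theta$, then $\rho_\theta(k\ell)<\rho_\theta(k)$.*

*Proof.* Let $e:V_\alpha\to V_\beta$ witness $\rho_\theta(k)=\beta$. Take $\mu$ from Lemma 1, and let $x=[\ell]_\mu$. The statement

> there are an ordinal $\nu$ and an embedding $f:V_\mu\to V_\nu$ with $[f]_\mu=x$

holds in $V_\lambda$, as $\ell\restriction V_\mu$ shows. Its parameters $\mu$ and $x$ lie in $V_\theta\prec V_\lambda$, so there is such an $f$ with $\nu<\theta\le\alpha$. By Lemma 2(ii), the embedding $e(f):V_{e(\mu)}\to V_{e(\nu)}$ has $e(\mu)\ge\theta$ and $[e(f)]_\theta=[k\ell]_\theta$. Hence $\rho_\theta(k\ell)\le e(\nu)<\beta$. ∎

**Corollary 4 (Steel [11]).** *For any sequence $k_0,k_1,\ldots$ from $\mathcal E_\lambda$, the ordinals $\operatorname{cr}(k_0k_1\cdots k_n)$ are cofinal in $\lambda$.*

*Proof.* If they all lay below some $\theta\in C$, the ordinals $\rho_\theta(k_0k_1\cdots k_n)$ would decrease forever. ∎

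**Theorem 5 (Laver–Steel [6]).** *Let $\emptyset\ne\mathcal H\subseteq\mathcal E_\lambda$, and assume that for every $\theta<\lambda$ only finitely many $h\in\mathcal H$ have $\operatorname{cr}h<\theta$. Then $T_\theta=\{[k]_\theta:k\in\mathcal A_{\mathcal H}\}$ is finite for every $\theta\in C$, and $\operatorname{cr}\mathcal A_{\mathcal H}$ is a cofinal subset of $\lambda$ of order type $\omega$.*

*Proof.* We show that $T_\theta$ is finite by induction on $\theta\in C$. Make $T_\theta$ a directed graph by drawing an edge from $[k]_\theta$ to $[k\ell]_\theta$ whenever $k,\ell\in\mathcal A_{\mathcal H}$ and $\operatorname{cr}k<\theta$. Call the vertices $[h]_\theta$, for $h\in\mathcal H$, *initial*. There are finitely many of these, since all but finitely many $h\in\mathcal H$ are the identity on $V_\theta$.

(a) *Every vertex can be reached from an initial one.* By induction on terms, it is enough to see that $[k\ell]_\theta$ can be reached when $[k]_\theta$ and $[\ell]_\theta$ can. If $\operatorname{cr}k<\theta$, an edge leads to it from $[k]_\theta$. Otherwise it equals $[\ell]_\theta$, by Lemma 2(i).

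(b) *Every vertex has finitely many successors.* A vertex with a successor is $[k]_\theta$ for some $k$ with $\operatorname{cr}k<\theta$. Take $\mu\in C$ with $\mu<\theta\le k(\mu)$. By Lemma 2(iii), this vertex has at most $\operatorname{Card}T_\mu$ successors, and $T_\mu$ is finite by the induction hypothesis.

(c) *There is no infinite path.* By Lemma 3, $\rho_\theta$ decreases along each edge.

By (b), (c) and König's lemma, only finitely many paths start at initial vertices. So $T_\theta$ is finite by (a).

If $\operatorname{cr}k<\theta$, then $\operatorname{cr}k$ is the least ordinal $\xi$ with $\langle\xi,\xi\rangle\in[k]_\theta$. Thus $\operatorname{cr}\mathcal A_{\mathcal H}\cap\theta$ is finite for every $\theta$ in the cofinal set $C$. On the other hand, since $\operatorname{cr}(hk)=h(\operatorname{cr}k)$, the set $\operatorname{cr}\mathcal A_{\mathcal H}$ contains the critical sequence of any $h\in\mathcal H$. It is therefore cofinal in $\lambda$ and has order type $\omega$. ∎

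**Remarks.** Dougherty's ordinal is the order type of the set of ordinals $k(g)(s)$, with $g,s\in V_\theta$. To show that it drops, one forms the corresponding set for $\ell$ at a lower level, bounds its size using inaccessibility, and collapses it. One then checks that the image under $k$ of the collapse maps the set for $k\ell$ into a proper initial segment of the set for $k$. In Lemma 3 a single use of $V_\theta\prec V_\lambda$ replaces these steps.

In [6] the tree branches finitely because only generators are allowed as right factors. The algebraic half (Lemmas 2, 7, 10.2 and 10.3 there) is then needed to show that no critical point has been missed. Our graph allows all right factors, so nothing is missed, and (b) supplies the finite branching.

The earlier route also identifies the members of $T_\theta$, and this can be read off from Lemma 3 afterwards. The calculations are the usual ones for Laver tables ([6], [3], [12]). Only here do we use the identities $k(\ell m)=(k\ell)(km)$ and $k\circ\ell=(k\ell)\circ k$, which follow from elementarity [5].

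For $\theta\in C$, write $k\equiv_\theta\ell$ when $[k]_\theta=[\ell]_\theta$. This relation respects application, by Lemmas 1 and 2. It respects composition because $k(\ell(x))\cap V_\theta=\bigcup_{\xi<\theta}k(\ell(x)\cap V_\xi)\cap V_\theta$. Let $\mathcal P_{\mathcal H}$ be generated from $\mathcal H$ by both operations, and put $j_{(1)}=j$, $j_{(i+1)}=j_{(i)}j$.

**Theorem 6 (Laver [6]).**

(i) *For $\theta\in C$, each member of $\mathcal P_{\mathcal H}$ is $\equiv_\theta$ to a product $h_0h_1\cdots h_m$ of members of $\mathcal H$.*

(ii) *Let $\mathcal H=\{j\}$, and list $\operatorname{cr}\mathcal A_{\mathcal H}$ as $\gamma_0<\gamma_1<\cdots$. Then $\operatorname{cr}j_{(2^n)}=\gamma_n$, and $T_{\gamma_n}$ consists of the $2^n$ distinct traces of $j_{(1)},\ldots,j_{(2^n)}$.*

*Proof.* (i) Let $W$ be the set of members of $\mathcal A_{\mathcal H}$ equivalent to such a product. It is closed under right multiplication by generators. It suffices to show, for $k,\ell\in W$, that $k\ell\in W$ and that $k\circ\ell$ is equivalent to a member of $W$. We use induction on $\rho_\theta(k)$.

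If $\operatorname{cr}k\ge\theta$, both embeddings are equivalent to $\ell$. Otherwise we may assume $\ell=h_0\cdots h_m$, and we prove $k\ell\in W$ by induction on $m$. The case $m=0$ is clear. If $\ell=\ell'h_m$, then $k\ell=(k\ell')(kh_m)$. Both factors are in $W$ and $\rho_\theta(k\ell')<\rho_\theta(k)$, so $k\ell\in W$. The outer induction hypothesis now applies to $k\circ\ell=(k\ell)\circ k$ as well.

(ii) Each $\gamma_n$ is in $C$, by Lemma 1. We show inductively that $2^n$ is the least $i$ with $\operatorname{cr}j_{(i)}\ge\gamma_n$. This is trivial for $n=0$. Assume it for $n$, and put $N=2^n$, $k=j_{(N)}$ and $\theta=\gamma_{n+1}$.

Since $j_{(N+1)}=kj\equiv_{\gamma_n}j$, part (i) shows that the traces of $j_{(1)},\ldots,j_{(N)}$ exhaust $T_{\gamma_n}$. They are distinct by Lemma 3. If $\operatorname{cr}k\ge\theta$, the traces of the same embeddings at $\theta$ would likewise exhaust $T_\theta$, although none of these embeddings would have critical point $\gamma_n$. So $\operatorname{cr}k=\gamma_n$.

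Next, $j_{(N+i)}\equiv_\theta kj_{(i)}$ for $1\le i\le N$. For $i=1$ the two sides are equal. Suppose it holds for some $i<N$, and let $a=kj_{(i)}$. Then $\operatorname{cr}a=\operatorname{cr}j_{(i)}<\gamma_n$, so $a(\gamma_n)>\gamma_n$ by Lemma 1. As $a(\gamma_n)\in\operatorname{cr}\mathcal A_{\mathcal H}$, we get $a(\gamma_n)\ge\theta$. Lemma 2(iii), with $\mu=\gamma_n$, gives
$$j_{(N+i+1)}=j_{(N+i)}j\equiv_\theta a(kj)=kj_{(i+1)}.$$
Thus $\operatorname{cr}j_{(N+i)}<\gamma_n$ for $1\le i<N$, whereas $j_{(2N)}\equiv_\theta kk$ and $\operatorname{cr}(kk)=k(\gamma_n)\ge\theta$. So $2N$ is the least $i$ with $\operatorname{cr}j_{(i)}\ge\gamma_{n+1}$. ∎

## References

[1] P. Dehornoy, Elementary embeddings and algebra, in *Handbook of Set Theory* (M. Foreman and A. Kanamori, eds.), Springer, 2010.

[2] R. Dougherty, Critical points in an algebra of elementary embeddings, *Ann. Pure Appl. Logic* **65** (1993), 211–241.

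[3] R. Dougherty, Critical points in an algebra of elementary embeddings, II, in *Logic: from Foundations to Applications*, Oxford University Press, 1996; arXiv:math/9503204.

[4] K. Kunen, Elementary embeddings and infinitary combinatorics, *J. Symbolic Logic* **36** (1971), 407–413.

[5] R. Laver, The left distributive law and the freeness of an algebra of elementary embeddings, *Adv. Math.* **91** (1992), 209–231.

[6] R. Laver, On the algebra of elementary embeddings of a rank into itself, *Adv. Math.* **110** (1995), 334–346. Statement numbers refer to arXiv:math/9204204.

[7] M. Magidor, On the role of supercompact and extendible cardinals in logic, *Israel J. Math.* **10** (1971), 147–157.

[8] W. Mitchell, Sets constructible from sequences of ultrafilters, *J. Symbolic Logic* **39** (1974), 57–66.

[9] R. Qi, Notes on Laver tables, arXiv:2501.06733, version of July 2026.

[10] R. Solovay, W. Reinhardt and A. Kanamori, Strong axioms of infinity and elementary embeddings, *Ann. Math. Logic* **13** (1978), 73–116.

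[11] J. Steel, The well-foundedness of the Mitchell order, *J. Symbolic Logic* **58** (1993), 931–940.

[12] J. Van Name, Generalizations of Laver tables, arXiv:1812.02761.
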